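\documentclass[a4paper,11pt]{article}
\usepackage[margin=3cm]{geometry}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amsthm,amssymb,enumerate}
\usepackage[colorlinks]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\E}{\mathbb{E}}
\renewcommand{\P}{\mathbb{P}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\T}{\mathcal{T}}
\newcommand{\cc}{\mathcal{C}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\one}{\mathbf{1}}
\renewcommand{\d}{\mathrm{d}}
\DeclareMathOperator{\dist}{dist}

\title{The discrepancy of rotor-routing on Galton-Watson trees}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
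\maketitle

\begin{abstract}
Start $n$ rotor-router walks, one after another, at the root of a Galton-Watson
tree with independent random rotors, and let $E_n$ be the number of walks that
escape to infinity. Huss, M\"uller and Sava-Huss proved that $E_n=\gamma n+o(n)$
in the transient regime, where $\gamma$ is the escape probability of simple random
walk. For every non-constant offspring distribution without leaves and with a finite
moment of some positive order, we prove that almost surely
$E_n=\gamma n+\kappa\gamma\log n+O(\log\log n)$, with an explicit constant $\kappa$.
The error term is optimal: divided by $\log\log n$, it has exactly
$[-\gamma/(2H),\gamma/(2H)]$ as its set of limit points, where $H$ is the entropy of
harmonic measure.
\end{abstract}

\noindent\textbf{Keywords:} Galton-Watson trees, rotor-router walk, discrepancy,
harmonic measure, effective conductance.

\noindent\textbf{Mathematics Subject Classification:} 60J80; 05C81; 60F15.

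\section{Introduction}

In a rotor-router walk, every vertex of a graph sends its successive visitors to its
neighbors in a fixed cyclic order. A basic way to compare this process with simple
random walk is to release $n$ particles from the root, without resetting the rotors,
and to count the number $E_n$ of particles that never come back. For random walk the
expected number is $\gamma n$, where $\gamma$ is the escape probability. Schramm showed
that $\limsup E_n/n\le\gamma$ for all initial rotors, see \cite[Theorem 10]{HP}.

The inequality can be strict \cite{LL}. Equality was proved by Angel and Holroyd
\cite{AH} for a large class of configurations on trees, including supercritical
i.i.d.\ rotors on regular trees. Chan proved it for rotors given by the wired spanning
forest of a transitive graph \cite{C1}, and for a suitable configuration on any graph
\cite{C2}, answering a question from \cite{FGLP}. On Galton-Watson trees with independent
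rotors, Huss, M\"uller and Sava-Huss \cite{HMS} proved that either no particle escapes
or $E_n/n\to\gamma$.

Less is known about the \emph{discrepancy} $E_n-\gamma n$. On general trees it can
exceed any prescribed $o(n)$ function \cite[Theorem 4]{AH}. The closest result to ours is
\cite[Theorem 5]{AH}, which computes the upper and lower limits of $(E_n-\gamma n)/\log n$
for constant configurations on regular trees. These two limits differ, apart from one
exceptional case. For Galton-Watson trees we know of no earlier improvement on the
error $o(n)$ of \cite{HMS}.

In this paper we show that on a non-regular Galton-Watson tree $(E_n-\gamma n)/\log n$
does converge in the transient regime. Our main result, Theorem \ref{main}, identifies
the limit and gives the exact size of the remaining error. For uniform rotors the
logarithmic term vanishes, and the result takes the following form.

\begin{theorem}\label{uniform}
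Let $\T$ be a Galton-Watson tree without leaves, whose offspring distribution is not
constant and has mean $m\in(2,\infty)$. Let the initial rotors be independent and
uniform. Then almost surely
\[
\limsup_{n\to\infty}\frac{E_n-\gamma(\T)n}{\log\log n}=\frac{\gamma(\T)}{2H},\qquad
\liminf_{n\to\infty}\frac{E_n-\gamma(\T)n}{\log\log n}=-\frac{\gamma(\T)}{2H},
\]
where $H$ is the Hausdorff dimension of harmonic measure on $\T$.
\end{theorem}

For $m\le2$ there are no escapes, by \cite{HMS}.

\section{Preliminaries}

\subsection{Galton-Watson trees}

Let $\T$ be a Galton-Watson tree with root $o$, let $\xi$ be the number of children of
$o$, and put $p_k=\P[\xi=k]$. We assume throughout that
\begin{equation}\label{standing}
p_0=0,\qquad p_1<1,\qquad \E[\xi^{\varepsilon_0}]<\infty\ \text{ for some }\varepsilon_0>0.
\end{equation}
An extra vertex $s$, the \emph{sink}, is the parent of $o$. A vertex $x\ne s$ has
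generation $|x|$, with $|o|=0$, parent $\bar x=x^{(0)}$, and children
$x^{(1)},\dots,x^{(\d_x)}$. The tree $\T_x$ consists of $x$ and its descendants, with
$\bar x$ as its sink. If $F$ is a function of a tree and its rotors, then $F_x$ denotes its
value on $\T_x$.

Let $\gamma=\gamma(\T)$ be the probability that simple random walk from $o$ never visits
$s$. We view edges as unit resistors, and refer to \cite{LP} for electrical networks.
Then $\gamma$ is the conductance between $s$ and infinity, $0<\gamma<1$ almost surely, and
\[
\gamma=\frac{\cc}{1+\cc},\qquad\text{where }\ \cc=\sum_{|y|=1}\gamma_y .
\]
If $s$ has voltage $h(s)=1$ and infinity is grounded, the voltage at $x$ and the current
from $\bar x$ to $x$ are
\[
h(x)=(1-\gamma_x)h(\bar x)=\frac{h(\bar x)}{1+\cc_x},\qquad
\theta(x)=h(\bar x)-h(x)=\gamma_xh(\bar x).
\]
The function $\theta$ is a \emph{flow}: its value at a vertex is the sum of its values at
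the children. It defines a measure of mass $\gamma$ on the rays of $\T$, and $\theta/\gamma$ is
harmonic measure. We also write $Y_x=\cc_x-\gamma_{x^{(1)}}$.

A \emph{top} is a finite connected set $U$ of vertices with $o\in U$ and $s\notin U$.
Its \emph{line} $L$ is the set of vertices outside $U$ whose parent is in $U$. We put
$U^+=(U\cup L)\setminus\{o\}$.

\subsection{Rotor-router walks}

A rotor configuration assigns to each $x\neq s$ a number $\rho(x)\in\{0,\dots,\d_x\}$.
A particle at $x$ increases this number by one modulo $\d_x+1$ and moves to the neighbor
with the new index. Particles start at $o$, one after another. Each of them either
\emph{returns} to $s$, where it stops, or \emph{escapes}, visiting every vertex finitely
often. The next particle uses the rotors left behind. Let $E_N=E_N(\T,\rho)$ be the number
of escapes among the first $N$ particles. We write $E_x(N)$ for the same quantity on
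$\T_x$, and $\delta(N)=E_N-\gamma N$.

A child $y=x^{(k)}$ is \emph{good} if $k>\rho(x)$. Let $g(y)$ be the indicator that $y$ is
good initially, and $g'(y)$ the indicator that it is good after $N$ particles. Let $N_x$ and
$R_x$ count the steps of these particles from $\bar x$ to $x$ and from $x$ to $\bar x$, with
$N_o=N$. Counting the turns of the rotor at $x$ gives, for the children $y$ of $x$,
\begin{equation}\label{rotor}
N_y=R_x+g(y)-g'(y),\qquad N_x-R_x=E_x(N_x)=\sum_yE_y(N_y).
\end{equation}
Also $N_y\le N_x$, since the rotor points to $\bar x$ between two steps to $y$. At the
$r$-th return from $\T_x$ all children of $x$ are good. Hence, among the particles entering
$\T_x$,
\begin{equation}\label{explosion}
\text{the $r$-th return is made by particle number }\ r+\sum_yE_y\big(r-1+g(y)\big).
\end{equation}
This is the explosion formula \cite[Theorem 11]{AH}. The next identity is a form of
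\cite[Lemma 10]{AH}. By \eqref{rotor} it applies to the rotor-router walk, with $\sigma=g-g'$.

\begin{lemma}\label{linear}
Let $U$ be a top with line $L$. Suppose that real numbers $N_x,E_x,\sigma(y)$ satisfy
$N_y=N_x-E_x+\sigma(y)$ whenever $x\in U$ and $\bar y=x$. Put $\delta_x=E_x-\gamma_xN_x$.
For $x\in U$, the equation $E_x=\sum_{\bar y=x}E_y$ is equivalent to
\begin{equation}\label{onestep}
h(\bar x)\delta_x=\sum_{\bar y=x}\big(\theta(y)\sigma(y)+h(x)\delta_y\big).
\end{equation}
If it holds for all $x\in U$, then
$\delta_o=\sum_{y\in U^+}\theta(y)\sigma(y)+\sum_{z\in L}h(\bar z)\delta_z$.
\end{lemma}

\begin{proof}
We have $\sum_y(\gamma_y\sigma(y)+\delta_y)=\sum_yE_y-\cc_x(N_x-E_x)
=\sum_yE_y-E_x+(1+\cc_x)\delta_x$. Multiply by $h(x)$, and then sum over $x\in U$.
\end{proof}

\section{Random initial rotor configuration}

We use the model of \cite{HMS}. Let $\mathcal Q=(q_{k,l})$ be a matrix whose $k$-th row is
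a probability distribution on $\{0,\dots,k\}$.

\begin{definition}
The configuration $\rho$ is $\mathcal Q$-distributed if, given $\T$, the rotors are
independent and $\rho(x)=\d_x-l$ with probability $q_{\d_x,l}$.
\end{definition}

From now on $\P$ is the joint law of $\T$ and $\rho$. Let $\nu=\xi-\rho(o)$ be the number of
good children of the root. Good children form a Galton-Watson process, which survives with
positive probability exactly when
\begin{equation}\label{transient}
\E[\nu]>1\qquad\text{or}\qquad\P[\nu=1]=1 .
\end{equation}
If \eqref{transient} fails, then $E_n=0$ for all $n$ almost surely \cite{HMS}. (The case
$\nu\equiv1$ has to be excluded from the recurrence statement there, since the first particle
escapes.) Let $\gamma'$ be an independent copy of $\gamma$, and define
\begin{equation}\label{constants}
\omega=\frac{\gamma'\cc}{\gamma'+\cc},\qquad
H=\frac{\E[\omega\log(1+\cc)]}{\E[\omega]},\qquad
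\kappa=\frac{\E\big[\omega\,(\nu/\xi-\frac12)\big]}{\E[\omega\log(1+\cc)]}.
\end{equation}
The constant $H\in(0,\infty)$ is the entropy of harmonic measure. For finite mean it is
the Hausdorff dimension of harmonic measure, by Lyons, Pemantle and Peres \cite{LPP95}; see
also \cite{Lin,Rou}.

\begin{theorem}\label{main}
Let $\rho$ be $\mathcal Q$-distributed, and assume \eqref{standing} and \eqref{transient}.
\begin{enumerate}[(a)]
\item The sequence $\frac1n\sum_{k=1}^n(E_k-\gamma k)-\kappa\gamma\log n$ is bounded in $L^p$
for every $p<\infty$.
\item If $\xi$ is not constant, then almost surely the set of limit points of
\[
\frac{E_n-\gamma n-\kappa\gamma\log n}{\log\log n}
\]
is the interval $\big[-\frac{\gamma}{2H},\frac{\gamma}{2H}\big]$, and the sequence is bounded.
\end{enumerate}
\end{theorem}

\begin{proof}[Proof of Theorem \ref{uniform}]
Given $\xi$, the variable $\nu$ is independent of $\omega$ and has mean $\xi/2$. Thus
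$\E[\nu]=m/2>1$ and $\kappa=0$.
\end{proof}

\begin{remark}
The hypothesis in (b) cannot be dropped. On the binary tree with $\rho\equiv0$, the
sequence $(E_n-\gamma n)/\log_2n$ has lower limit $0$ and upper limit $1/2$
\cite[Theorem 5]{AH}.
\end{remark}

Part (a) comes from a quadratic identity for $\sum_kE_k$. To pass from averages to a single
$n$, we show that the random conductances near the root average the number of particles sent
into a subtree. The contributions of the subtrees below voltage about $1/\log n$ are then so
concentrated that a union bound over $n$ is possible. The rotors above that voltage contribute
at most about $\frac\gamma{2H}\log\log n$, and Diophantine approximation gives times at which
they contribute this much.

\paragraph{Notation.} The positive constants $c,C$, and those implied by $O(\cdot)$, are
deterministic and may change from line to line. For a random variable $X$ and a number $b$ we write
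\[
X=\OO(b)\qquad\text{if}\qquad\|X\|_p\le C_p\,b\ \text{ for every }p<\infty,
\]
with $C_p$ independent of parameters such as $n$ and $K$. By H\"older's inequality,
$\OO(b)\OO(b')=\OO(bb')$.

\subsection{Voltage cuts}

\begin{lemma}\label{moments}
We have $1/\gamma=\OO(1)$ and $\log(1+\cc)=\OO(1)$. If $F=\OO(b)$, then
$h(o)\sum_{|y|=1}|F_y|=\OO(b)$.
\end{lemma}

\begin{proof}
The second claim follows from $\cc\le\xi$. By Cauchy-Schwarz,
\[
h(o)\le\frac1\cc=\frac1\gamma-1\le\frac1{\xi^2}\sum_{|y|=1}\frac1{\gamma_y}.
\]
The same bound on $1/\gamma-1$ relates the probabilities $\gamma^{(k+1)}$ and $\gamma^{(k)}_y$
of reaching generations $k+1$ and $k$ before the sink. An average over the children has $L^p$
norm at most that of one term. Hence
$\|1/\gamma^{(k+1)}\|_p\le1+\|1/\xi\|_p\|1/\gamma^{(k)}\|_p$. Since $\|1/\xi\|_p<1$,
$\gamma^{(0)}=1$ and $\gamma^{(k)}\downarrow\gamma$, the first claim follows. The sum in the
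last claim is at most the product of the averages of $1/\gamma_y$ and of $|F_y|$.
\end{proof}

For $K\ge2$ put
\[
U_K=\{x:h(\bar x)>1/K\},\qquad \partial U_K=\{x\in U_K:h(x)\le1/K\}.
\]
The next lemma shows that $U_K$ is finite, so it is a top. Its line $L_K$ consists of the
children of the vertices in $\partial U_K$.

\begin{lemma}\label{cuts}
If $F=\OO(b)$, then
\begin{align*}
\sum_{x\in U_K}|F_x|&=\OO(bK),&\sum_{x\in U_K}\theta(x)|F_x|&=\OO(b\log K),\\
\sum_{x}\theta(x)^2|F_x|&=\OO(b),&\sum_{x\in\partial U_K\cup L_K}h(\bar x)|F_x|&=\OO(b).
\end{align*}
\end{lemma}

\begin{proof}
Let $\Sigma_u(F)=\sum_xh(\bar x)|F_x|\one\{u/2<h(\bar x)\le u\}$. We claim that
$\Sigma_u(F)=\OO(b)$ uniformly in $u>0$. Since $h(x)\le e^{-\gamma_x}h(\bar x)$, the sum of
$\gamma_x$ over the vertices of a ray with $u_1<h(\bar x)\le u_2$ is at most $1+\log(u_2/u_1)$.
Integrating over rays,
\begin{equation}\label{ray}
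\sum_xh(\bar x)\gamma_x^2\,\one\{u_1<h(\bar x)\le u_2\}\le1+\log(u_2/u_1).
\end{equation}
Label vertices by words in the usual way. Fix a label $x$, and condition on $x\in\T$ and on the
tree outside $\T_x$. Then $h(\bar x)=\psi(\gamma_x)$, where $\psi(a)=\psi(0)/(1+ra)$ and $r\ge0$ is
an effective resistance in the outside tree. Choose $c_0>0$ with $\P[\gamma\ge c_0]\ge1/2$. For
$a\in(0,1]$ and $a'\in[c_0,1]$ we have $a\psi(a)\le\psi(a')\le\psi(a)/c_0$. So, for fixed $a$,
\[
\psi(a)\one\{u/2<\psi(a)\le u\}\le\frac2a\,
\E\big[h(\bar x)\one\{\gamma_x\ge c_0,\ au/2<h(\bar x)\le u/c_0\}\,\big|\,\text{outside tree}\big].
\]
Average over the outside tree and sum over $x$. By \eqref{ray} the result is at most $Ca^{-2}$.
As $\T_x$ and its rotors are independent of the outside tree, this gives
$\E[\Sigma_u(F)]\le C\E[|F|\gamma^{-2}]$. Jensen's inequality and \eqref{ray} give
$\Sigma_u(F)^p\le2^p\Sigma_u(|F|^p\gamma^{-2p})$, and the claim follows from Lemma \ref{moments}.

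The first three bounds follow by summing over dyadic scales $u$, using $\theta(x)\le h(\bar x)$.
If $x\in\partial U_K$ and $h(\bar x)>2^k/K$, then $1+\cc_x>2^k$. Since
$F\one\{1+\cc>2^k\}=\OO(b/(k+1)^2)$, summing over $k\ge0$ bounds the sum over $\partial U_K$.
Applying that bound to $h(o)\sum_{|y|=1}|F_y|$ bounds the sum over $L_K$.
\end{proof}

\paragraph{Branching property.} Fix a top $U$ and the degrees of its vertices. The event
$U_K=U$ is then determined by the numbers $\gamma_z$, $z\in L$. Therefore, given $U_K$, its degrees
and rotors, and $(\gamma_z)_{z\in L_K}$, the trees $\T_z$ with their rotors are independent, with laws
$\P[\,\cdot\mid\gamma=\gamma_z]$. The same holds for $U_K\setminus\partial U_K$, for the first $k$
generations, and at each stage of a breadth-first exploration of $U_K$.

\subsection{The law of the escape probability}

We need some regularity of the law $\mu$ of $\gamma$. The question of its absolute continuity goes
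back to \cite{LPP97}. Here it is only a tool, and we prove the quantitative form that we use.
Fix $k_0\ge2$ with $p_{k_0}>0$.

\begin{lemma}\label{density}
Suppose that $\xi$ is not constant. Then $\gamma$ has a density $f$, and $\log^+f(\gamma)=\OO(1)$.
The convolution power $f_*=f^{*(k_0-1)}$ is bounded below by a positive constant on some compact
interval $I\subset(0,k_0-1)$ of positive length.
\end{lemma}

\begin{proof}
For every large $t$ we construct, on an enlarged probability space, an event $\cE$ with
\begin{equation}\label{fourier}
\P[\cE^c]\le t^{-c},\qquad\big|\E[e^{\mathrm i\tau\gamma};\cE]\big|\le t^{-2/3}\quad\text{for }t\le|\tau|\le4t.
\end{equation}
The idea is to write $\gamma$, up to a small error, as a sum of many conditionally independent terms.

\emph{Step 1: removing branches.} Let $\eta\le1/100$ be a small positive constant,
$q=\lceil t^\eta\rceil$ and $j=\lceil3\eta\log t/\log(1/\E[1/\xi])\rceil$. Run $q$ independent paths
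from $o$, each moving to a uniformly chosen child at every step. Let $w_1,\dots,w_q$ be their vertices
in generation $j$. Let $\cE_1$ be the event that these are distinct and that, for every $a$, the
product of $1+\d_x$ over the $j$ strict ancestors $x\neq s$ of $w_a$ is at most $t^{1/100}$. For $\eta$ small enough,
\[
\P[\cE_1^c]\le q^2\,\E[1/\xi]^j+q\,\E[(1+\xi)^{\varepsilon_0}]^j\,t^{-\varepsilon_0/100}\le Ct^{-\eta}.
\]
We work on $\cE_1$, where $h(\bar w_a)\ge t^{-1/100}$. Independently, choose thresholds
$\vartheta_1,\dots,\vartheta_q$ i.i.d.\ and uniform among the numbers $\frac14t^{-1/2+l\eta/20}$, with
$l$ an integer in $[0,1/(5\eta)]$.

Fix $a$, and put $x_0=w_a$ and $x_{k+1}=x_k^{(1)}$. Let $r_k$ be the voltage at $x_k$ when $\bar w_a$
has voltage $1$ and the branch $\T_{x_{k+1}}$ is removed. It is a function of the i.i.d.\ variables
$Y_{x_0},\dots,Y_{x_k}$. With $r_{-1}=1$,
\begin{equation}\label{rk}
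\frac{r_{k-1}}{(k+1)(1+Y_{x_k})}\le r_k\le\prod_{l=0}^k\frac1{1+Y_{x_l}}.
\end{equation}
For the first inequality, note that $x_{k-1}$ is at distance $k$ from $\bar w_a$, so attaching a
conductance at most $1$ to it divides its voltage by at most $k+1$. Let $k_a$ be the first $k$ with
$r_k\le\vartheta_a$, and put $u_a=x_{k_a}$. By \eqref{rk}, the event $\cE_2$ that all $k_a\le\log^2t$
fails with probability at most $1/t$.

For each $a$ remove the branch at the first child of $u_a$, and let $X_a$ be its escape probability.
Let $\cG$ be generated by the remaining tree, the paths, the thresholds and the $u_a$. Since the $k_a$ are
stopping times, the $X_a$ are i.i.d.\ with law $\mu$ given $\cG$.

\emph{Step 2: linearization.} Let $h^0$ be the voltage in the remaining tree, and let $G(x,y)$ be the
voltage at $x$ in that tree when a unit current enters at $y$ and both $s$ and infinity are grounded.
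Then $G$ is symmetric, $G(o,\cdot)=h^0$, and $G(x,y)\le|y|+1$. By superposition,
\begin{equation}\label{resolvent}
h(x)=h^0(x)-\sum_aG(x,u_a)X_ah(u_a).
\end{equation}
Put $h_a=h^0(u_a)=r_{k_a}h^0(\bar w_a)$ and $G_a=G(u_a,u_a)\le2\log^2t$. If $x$ is neither $w_a$ nor
one of its descendants, then $G(u_a,x)=r_{k_a}G(\bar w_a,x)$. As $r_{k_a}\le t^{-0.49}$, we obtain
\[
h(u_a)\le h_a\le t^{-0.49},\qquad G(\bar w_a,u_b)\le jt^{-0.49},\qquad G(u_a,u_b)\le jt^{-0.98}\quad(a\ne b\text{ in the last bound}).
\]
Using \eqref{resolvent} at $o$ and at each $u_a$ gives
\begin{equation}\label{linearize}
\Big|\gamma-(1-h^0(o))-\sum_ah_a^2\frac{X_a}{1+G_aX_a}\Big|\le q^2jt^{-1.96}\le t^{-1.9}.
\end{equation}
Using it at $\bar w_a$ gives $h(\bar w_a)\le h^0(\bar w_a)\le2h(\bar w_a)$.

\emph{Step 3: many terms have the right size.} Call $a$ \emph{tame} if $Y_{x_k}\le t^{\eta/40}$ for all
$k\le\log^2t$ on its path. By \eqref{standing} and Markov's inequality, at least half of the indices are
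tame, except with probability $t^{-c}$. Given the tree and the paths, the events
\[
\tfrac14t^{-1/2-\eta/20}\le\vartheta_ah(\bar w_a)\le\tfrac14t^{-1/2}
\]
are independent, and each has probability at least $c$. If $a$ is tame, then
$\vartheta_at^{-\eta/20}\le r_{k_a}\le\vartheta_a$ by \eqref{rk}. If the displayed event also occurs, then
\begin{equation}\label{rightsize}
t^{-\eta/4}\le th_a^2\le1/4.
\end{equation}
Let $\cE\in\cG$ be the event that $\cE_1$ and $\cE_2$ hold and at least $c_1q$ indices satisfy
\eqref{rightsize}. For a small constant $c_1>0$ we have shown that $\P[\cE^c]\le t^{-c}$.

If $\gamma$ were constant, so would be $\xi=\cc/\gamma$. Hence $X_a/(1+G_aX_a)\in[0,1]$ has conditional
variance at least $c(\log t)^{-8}$. Since $\cos y\le1-y^2/4$ for $|y|\le1$, its characteristic function at
$\tau h_a^2$ has modulus at most $1-ct^{-\eta/2}(\log t)^{-8}$ when \eqref{rightsize} holds. On $\cE$ the
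product of these moduli is at most $\exp(-t^{\eta/3})$. Together with \eqref{linearize}, this proves
\eqref{fourier}.

\emph{Step 4: the density.} Let $\psi$ be a Schwartz function whose Fourier transform equals $1$ on
$[-1,1]$ and vanishes outside $[-2,2]$. Put $\psi_t(x)=t\psi(tx)$ and $\mu'=\P[\gamma\in\cdot\,;\cE]$. By
Plancherel and \eqref{fourier}, $\mu'*(\psi_{2t}-\psi_t)$ has $L^2$ norm $O(t^{-1/6})$. Its $L^1$ norm
outside $[-1,2]$ is $O(1/t)$. Hence $\|\mu*(\psi_{2t}-\psi_t)\|_{L^1}\le Ct^{-c}$. Summing over dyadic
scales shows that $\mu$ has a density $f$ with $\|f-\mu*\psi_t\|_{L^1}\le Ct^{-c}$. Since
$|\mu*\psi_t|\le t\|\psi\|_\infty$, it follows that $\P[f(\gamma)>2t\|\psi\|_\infty]\le Ct^{-c}$.

Finally, the density of $\cc$ is at least $p_{k_0}\min(f,1)^{*k_0}$, which is continuous and not
identically zero. Thus $f$ is bounded below on some interval, and so is $f_*$.
\end{proof}

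\subsection{Logarithmic part}

Put $w(\gamma)=\E[\omega\mid\gamma]$, and let $\pi$ be the probability measure proportional to $w\,d\mu$.
Since $\omega=\gamma\gamma'/(\gamma+\gamma'-\gamma\gamma')$, we have $c\gamma\le w(\gamma)\le\gamma$. This
weight is stationary for harmonic measure \cite{LPP95,Lin,Rou}: for $F\ge0$ and $k\ge1$,
\begin{equation}\label{stationary}
\E\Big[w(\gamma)\sum_{|z|=k}\frac{\theta(z)}{\gamma}F_z\Big]=\E[w(\gamma)F].
\end{equation}
We recall the argument of \cite{Lin}, which uses no moment assumption. For $k=1$ the left side is
$\E[\xi\gamma'\gamma_yF_y/(\gamma'+\cc)]$, where $y=o^{(1)}$. By exchangeability we may replace $\xi\gamma'$
by $\cc'=\gamma'+Y_o$, which is a copy of $\cc$ independent of $\T_y$. The result is
$\E[\cc'\gamma_yF_y/(\cc'+\gamma_y)]=\E[w(\gamma)F]$. The general case follows by iteration.

\begin{lemma}\label{renewal}
For $K\ge2$,
\begin{align*}
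\Lambda_K&:=\sum_{x\in U_K}\theta(x)\log(1+\cc_x)=\sum_{z\in L_K}\theta(z)\log\frac1{h(\bar z)}=\gamma\log K+\OO(1),\\
\Theta_K&:=\sum_{x\in U_K}\theta(x)=\frac\gamma H\log K+\OO(1),\\
A_K&:=\sum_{y\in U_K^+}\theta(y)\big(g(y)-\tfrac12\big)=\kappa\gamma\log K+\OO(1).
\end{align*}
\end{lemma}

\begin{proof}
On $\partial U_K$ we have $0\le\log(1/h(x))-\log K\le\log(1+\cc_x)$, so the first estimate follows
from Lemma \ref{cuts}. For the other two it suffices to show $\sum_{x\in U_K}\theta(x)F_x=\OO(1)$ for
\[
F=1-\frac{\log(1+\cc)}H\qquad\text{and}\qquad
F=\sum_{|y|=1}\frac{\gamma_y}{\cc}\big(g(y)-\tfrac12\big)-\kappa\log(1+\cc).
\]
Both functions are $\OO(1)$ and satisfy $\E[w(\gamma)F]=0$. For the second one this uses \eqref{constants}
and the fact that, given $\xi$, the $\gamma_y$ are exchangeable and independent of $\rho(o)$.

Let $Pu(\gamma)=\E[\sum_{|y|=1}\gamma_yu(\gamma_y)/\cc\mid\gamma]$. We first find $u$ with
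$u(\gamma)=\OO(1)$ and $u-Pu=\E[F\mid\gamma]$. If $\xi$ is constant, take $u=0$. Otherwise consider the
probability measure
\[
\Pi_k(\cdot)=\frac1{\E[\omega]}\E\Big[w(\gamma)\sum_{|z|=k}\frac{\theta(z)}\gamma\one\{(\gamma,\gamma_z)\in\cdot\}\Big].
\]
Both of its marginals are $\pi$, by \eqref{stationary}, and its transition operator is $P^k$, by the
branching property. Keep only the vertex $z$ reached through first children, and only the event that its
$k$ ancestors in $\T$ have $k_0$ children each. Then $w(\gamma)\theta(z)/\gamma\ge c_kw(\gamma_z)$. The
variables $Y_x$ of these ancestors are independent of $\gamma_z$ and i.i.d.\ with density $f_*$.

The maps $a\mapsto(a+y)/(1+a+y)$, $y\in I$, are uniform contractions of $[0,1]$. Take $k$ large, and
restrict all these $Y_x$ except $Y_o$ to a small neighborhood of a point of $I$. Then $\gamma_{o^{(1)}}$
lies in a fixed interval of length $|I|/2$, whatever the value of $\gamma_z$. Adding $Y_o$, we find that
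$\cc$ has a density bounded below on a fixed interval. Hence $\Pi_k\ge c\,\pi_0\otimes\pi$ for some
probability measure $\pi_0$. The measure $\Pi_k-c\,\pi_0\otimes\pi$ has marginals at most $\pi$ and
$(1-c)\pi$. H\"older's inequality for this measure shows that $P^k$ has norm at most $(1-c)^{1/p}$ on the
mean-zero functions in $L^p(\pi)$. So $u=\sum_{j\ge0}P^j\E[F\mid\gamma]$ converges in every $L^p(\pi)$,
and $u(\gamma)=\OO(1)$ because $1/\gamma=\OO(1)$.

Now $\zeta=F+\sum_{|y|=1}\gamma_yu(\gamma_y)/\cc-u(\gamma)$ is $\OO(1)$, satisfies $\E[\zeta\mid\gamma]=0$, and
\[
\sum_{x\in U_K}\theta(x)F_x=\sum_{x\in U_K}\theta(x)\zeta_x+\gamma u(\gamma)-\sum_{z\in L_K}\theta(z)u(\gamma_z).
\]
Starting from $\gamma$, explore $U_K$ in breadth-first order. At $x$ reveal $\d_x$, $\rho(x)$ and the
$\gamma_y$ of its children. By the branching property, the terms $\theta(x)\zeta_x$ are martingale
differences. Their squares sum to $\OO(1)$ by Lemma \ref{cuts}, so their sum is $\OO(1)$ by Burkholder's
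inequality. The other two terms are $\OO(1)$ as well, by Lemma \ref{cuts}.
\end{proof}

The next lemma is the only place where \eqref{transient} is used.

\begin{lemma}\label{two}
The variable $\Gamma=\min\{N:E_N\ge2\}$ is $\OO(1)$.
\end{lemma}

\begin{proof}
Call $x$ \emph{live} if an infinite path of good descendants starts from it. The first particle entering
a live vertex escapes, see the proof of \cite[Proposition 8]{AH}. The size of generation $k$ stochastically
dominates a binomial variable with parameters $k$ and $1-p_1$. Its vertices are live independently, with a
fixed positive probability. So the first generation $j$ that contains two live vertices has an exponential
tail. If $E_N\le1$, then \eqref{rotor} gives $N_y\ge N_{\bar y}-2$ for all $y\ne o$. For $N>2j$ both live
vertices would then be visited, giving two escapes. Hence $\Gamma\le2j+1$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}(a)]
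Run $n\ge2$ particles, and abbreviate $E_x=E_x(N_x)$, $U=U_n$ and $L=L_n$. Put
$V_x=\sum_{k=1}^{N_x}E_x(k)-E_x/2$. We split the sum according to whether particle $k$ escapes or returns.
By \eqref{explosion},
\[
\sum_{k=1}^{N_x}E_x(k)=\frac{E_x(E_x+1)}2+\sum_{\bar y=x}\ \sum_{k=1}^{R_x-1+g(y)}E_y(k).
\]
Since $R_x-1+g(y)=N_y-1+g'(y)$, this reads $V_x=\frac12E_x^2+\sum_y(V_y+(g'(y)-\frac12)E_y)$. Therefore
\begin{equation}\label{energy}
V_o=\frac12\sum_{x\in U}E_x^2+\sum_{y\in U^+}\big(g'(y)-\tfrac12\big)E_y+\sum_{z\in L}V_z,
\qquad0\le V_z\le N_zE_z .
\end{equation}

Let $X_x=E_x-n\theta(x)$, which is a flow, and $e(x)=R_x-nh(x)$, with $e(s)=0$. Let $\sigma=g-g'$, with
$\sigma(o)=0$. By \eqref{rotor}, $X_x-\sigma(x)=e(\bar x)-e(x)$. Summation by parts gives, for every flow $F$,
\begin{equation}\label{parts}
\sum_{x\in U}F(x)\big(X_x-\sigma(x)\big)=-\sum_{z\in L}F(z)e(\bar z).
\end{equation}
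For $z\in L$ we have $n\theta(z)\le nh(\bar z)\le1$, so $|e(\bar z)-N_z|\le2$. Also $\sum_L|X_z|\le2n$.
Taking $F=X$ and using $X_x\sigma(x)\le(X_x^2+1)/2$, we get
\[
\frac12\sum_UX_x^2+\sum_LN_zE_z\le\frac{|U|}2+4n+n\sum_L\theta(z)N_z .
\]
By the definition of $\Gamma$ we have $N_z\le\Gamma_z+N_zE_z/2$, so the last term is at most
$n\sum_L\theta(z)\Gamma_z+\frac12\sum_LN_zE_z$. Lemmas \ref{cuts} and \ref{two} now show that
\[
\sum_UX_x^2=\OO(n),\qquad\sum_U|X_x|=\OO(n),\qquad\sum_LN_zE_z=\OO(n),\qquad\sum_L\theta(z)N_z=\OO(1).
\]
Taking $F=\theta$ in \eqref{parts} then gives $\sum_U\theta(x)X_x=\sum_U\theta(x)\sigma(x)+\OO(1)$. Moreover
$\sum_U\theta(x)^2=\gamma-\sum_L\theta(z)h(\bar z)=\gamma+O(1/n)$. Insert $E_x=n\theta(x)+X_x$ into
\eqref{energy}. The final rotors cancel:
\[
V_o=\frac{\gamma n^2}2+n\sum_{y\in U^+}\theta(y)\big(\sigma(y)+g'(y)-\tfrac12\big)+\OO(n)
=\frac{\gamma n^2}2+nA_n+\OO(n).
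\]
Lemma \ref{renewal} completes the proof.
\end{proof}

\subsection{Upper bound for the fluctuations}

From now on $\xi$ is not constant. We absorb the logarithmic term by a change of time. The function
\[
\varphi(t)=t+\kappa\log\Big(1+\frac t{2|\kappa|+1}\Big)
\]
is a bijection of $[0,\infty)$ with derivative in $[\frac12,\frac32]$. For $v\ge0$ and
$N=\lfloor\varphi^{-1}(v)\rfloor$ put $D(v)=E_N-\gamma v$. For $v<0$ put $D(v)=0$. Then
$|D(v)-D(v')|\le C(1+|v-v'|)$, and for $v\ge0$,
\begin{equation}\label{time}
N=v-\kappa\log(1+v)+O(1),\qquad D(v)=\delta(N)-\kappa\gamma\log(1+v)+O(\gamma).
\end{equation}
For real $n,W\ge2$ define
\[
S(n)=\sup_{v\le n}|D(v)|,\qquad\Omega(W)=\sup\{D(v')-D(v):v\le v'\le v+W\}.
\]

\begin{lemma}\label{apriori}
We have $\int_0^VD(v)\,dv=\OO(V)$ for $V>0$, $\Omega(W)=\OO(\log W)$, and $S(n)=\OO(\log n)$.
\end{lemma}

\begin{proof}
The interval $[\varphi(k),\varphi(k+1))$ has length $1+O(1/(k+1))$, and $|\delta(k)|\le k$. So the first
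claim follows from \eqref{time} and Theorem \ref{main}(a). Next let $N\le N'\le N+2W+1$. Apply
Lemma \ref{linear} with the top $U_W$ to $N'$ and to $N$ particles, and subtract. The $N_z$ do not decrease,
the increments of the $E_z$ are nonnegative with sum at most $N'-N$, and $h(\bar z)\le1/W$. Hence
$\delta(N')-\delta(N)\le\Theta_W+3$, which proves the second claim. Finally, for $0\le v\le n$,
\[
\frac1n\int_n^{2n}D(v')\,dv'-\Omega(2n)\le D(v)\le\Omega(n).\qedhere
\]
\end{proof}

The number of particles entering a subtree depends on the entire configuration. The one-sided bound
$\Omega$ lets us replace it by a quantity that depends only on conductances.

\begin{lemma}\label{transfer}
Let $U$ be a top with line $L$, and let $n,W\ge2$. For $v\in[0,n]$ and $z\in L$ put
$v_z^\pm=\min(h(\bar z)v\pm W,n)$. Then
\[
\pm\Big(D(v)-\sum_{z\in L}h(\bar z)D_z(v_z^\mp)\Big)\le\frac12\sum_{x\in U}\theta(x)+|\Phi(v)|+\Xi,
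\]
where
\[
\Phi(v)=\sum_{y\in U^+}\theta(y)\big(g(y)-\tfrac12\big)+\kappa\sum_{z\in L}\theta(z)\log\frac{1+h(\bar z)v}{1+v},
\]
and $\Xi$ does not depend on $v$. Suppose that $S(n)=\OO(B)$ with $B\geq1$. Then $\Xi=\OO(\log W+B^2W^{-1}\log K)$
if $U=U_K$, and $\Xi=\OO(\log W+B^2W^{-1})$ if $U=\{x:|x|\le1\}$.
\end{lemma}

\begin{proof}
Run $\lfloor\varphi^{-1}(v)\rfloor$ particles. Put $v_o=v$, and $v_x=\varphi(N_x)\in[0,n]$ for $x\ne o$. For a
child $y$ of $x$, \eqref{rotor} and \eqref{time} give
\[
N_y=(1-\gamma_x)v_x-\kappa\log(1+v_x)-D_x(v_x)+O(1)=\varphi^{-1}\big((1-\gamma_x)v_x\big)+O(F_x),
\]
where $F=1+\log(1+\cc)+S(n)$. Thus $|v_y-(1-\gamma_x)v_x|\le CF_x$. Write $x<z$ if $x\in U$ is an
ancestor of $z$. Since $\gamma_x/h(x)=1/h(x)-1/h(\bar x)$, iteration gives
\[
|v_z-h(\bar z)v|\le C\sum_{x<z}F_x\frac{h(\bar z)}{h(x)}\le CJ_z,\qquad J_z:=\max_{x<z}\frac{F_x}{\gamma_x}\ge1.
\]
The distance from $v_z$ to $[v_z^-,v_z^+]$ is therefore at most $(CJ_z-W)^+\le C^2J_z^2/W$. It follows that
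\begin{align*}
\pm\big(D_z(v_z)-D_z(v_z^\mp)\big)&\le\Omega_z(2W)+C+CJ_z^2/W,\\
|\log(1+v_z)-\log(1+h(\bar z)v)|&\le C\log W+CJ_z^2/W.
\end{align*}
Now apply Lemma \ref{linear} with $\sigma=(g-\frac12)-(g'-\frac12)$, and use \eqref{time} at $o$ and at
each $z$. The terms $g'-\frac12$ contribute at most $\frac12\sum_U\theta(x)$ in absolute value. This proves
the inequality with
\[
\Xi=C\sum_{z\in L}h(\bar z)\big(\Omega_z(2W)+\log W+J_z^2/W\big).
\]
The bounds on $\Xi$ follow from Lemmas \ref{moments}, \ref{cuts} and \ref{apriori}, since by Cauchy-Schwarz
\[
\Big(\sum_Lh(\bar z)J_z^2\Big)^2\le\sum_L\frac{h(\bar z)}{\gamma_z}\cdot\sum_L\theta(z)J_z^4
\le\sum_L\frac{h(\bar z)}{\gamma_z}\cdot\sum_U\theta(x)\Big(\frac{F_x}{\gamma_x}\Big)^4.\qedhere
\]
\end{proof}

In the next two statements $n$ is large, and $B=B(n)$ is any function with
\begin{equation}\label{hyp}
2\le B\le\log n,\qquad S(n)=\OO(B).
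\end{equation}

\begin{lemma}\label{mean}
The function $\Psi(\gamma)=\sup_{v\le n}|\E[D(v)\mid\gamma]|$ is $\OO(\log B)$.
\end{lemma}

\begin{proof}
Put $W=B^2$. For $v\le W$ we use $|D(v)|\le S(W)=\OO(\log B)$. For $W<v\le n$ we use Lemma \ref{transfer}
with $U=\{x:|x|\le1\}$. The supremum over $v$ of its right side is $\OO(\log B)$, because
$|\Phi(v)|\le1+|\kappa|\sum_U\theta(x)\log(1+\cc_x)$.

We split off a part of the sum over $L$ in which $h(\bar z)$ has a smooth law. Let $x=o^{(1)}$ and
$z_0=x^{(1)}$. Choose a smooth nonzero function $\beta$ supported in $I$, with $0\le\beta\le f_*$. Put
\[
\chi_{z_0}=\one\{\d_o=\d_x=k_0\}\,\frac{\beta(Y_o)\beta(Y_x)}{f_*(Y_o)f_*(Y_x)}\in[0,1],
\]
and $\chi_z=0$ for the other $z$ in generation $2$. Where $\chi_{z_0}>0$ we have $h(x)\le1/(1+\min I)$, so
$v_{z_0}^\pm=h(x)v\pm W$ for large $n$. Define
\begin{align*}
\Psi^\pm(\gamma)&=\sup_{W<v\le n}\big|\E[\chi_{z_0}h(x)D_{z_0}(h(x)v\pm W)\mid\gamma]\big|,\\
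P'u(\gamma)&=\E\Big[\sum_{|z|=2}(1-\chi_z)\frac{\theta(z)}\gamma u(\gamma_z)\,\Big|\,\gamma\Big].
\end{align*}
The quantities $\chi_z$, $h(\bar z)$ and $v_z^\pm$ are determined by the degrees in $U$ and the $\gamma_z$,
$|z|=2$. By the branching property, $u(\gamma)=\Psi(\gamma)/\gamma$ therefore satisfies
\begin{equation}\label{contract}
u\le P'u+\gamma^{-1}\big(\Psi^++\Psi^-+\OO(\log B)\big).
\end{equation}
Where $\chi_{z_0}>0$ we have $w(\gamma)\theta(z_0)/\gamma\ge cw(\gamma_{z_0})$. Also, given
$\d_o=\d_x=k_0$, the variable $\chi_{z_0}$ has positive mean and is independent of $\T_{z_0}$. So Jensen's
inequality and \eqref{stationary} show that $P'$ has norm at most $(1-c)^{1/p}$ on $L^p(\pi)$. Moreover
$u\le Cn/\gamma$ belongs to $L^p(\pi)$. By \eqref{contract}, it remains to prove $\Psi^\pm=\OO(1)$.

Let $f_\cc$ be the density of $\cc$. Change variables from $(Y_o,Y_x)$ to $(a,a')=(\cc,\cc_x)$, which has
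Jacobian $1$, and write $h=1/((1+a)(1+a'))$. At $\cc=a$, the conditional expectation in $\Psi^\pm$
multiplied by $f_\cc(a)$ equals
\begin{equation}\label{smooth}
p_{k_0}^2\,\E\int\beta\Big(a-\frac{a'}{1+a'}\Big)\beta(a'-\gamma)\,h\,D(hv\pm W)\,da'.
\end{equation}
Here $(\gamma,D)$ has its unconditioned law, and the integrand vanishes unless $a,a'\in(0,k_0)$. With
$G(V)=\int_0^VD$ we have
\[
h\,D(hv\pm W)=-\frac{1+a'}v\,\frac{\partial}{\partial a'}G(hv\pm W).
\]
After integration by parts, \eqref{smooth} is at most
\[
C\,\E\int\one_I\Big(a-\frac{a'}{1+a'}\Big)\one_I(a'-\gamma)\frac{|G(hv\pm W)|}v\,da'
\]
in absolute value. Without the factor $|G|/v$, this expression is at most $Cf_\cc(a)$, because $f_*\ge c$
on $I$. For fixed $a,a'$ and $v>W$, that factor is $\OO(1)$ by Lemma \ref{apriori}. By H\"older's
inequality, \eqref{smooth} is thus bounded by $C_pf_\cc(a)^{1-1/p}$, uniformly in $v$. Hence
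$\Psi^\pm\le C_pf_\cc(\cc)^{-1/p}\one\{\cc\le k_0\}$, and $\E[(\Psi^\pm)^p]\le C_p^pk_0$.
\end{proof}

\begin{proposition}\label{key}
Let $\lambda\ge3$, $b=B\log\lambda$ and $K=\lambda b^6$. There is a nonnegative function $Z=\OO(\log b)$ of
the tree and its rotors such that, for every $v\in[K,n]$,
\[
\P\Big[|D(v)|>\frac\gamma{2H}\log\lambda+Z\ \Big|\ \gamma\Big]\le4e^{-\lambda}.
\]
\end{proposition}

\begin{proof}
Apply Lemma \ref{transfer} with $U=U_K$ and $W=b^3$. Then $\Xi=\OO(\log b)$, and Lemma \ref{renewal} gives
$\frac12\Theta_K=\frac\gamma{2H}\log\lambda+\OO(\log b)$. Next,
\[
\Phi(v)=A_K-\kappa\Lambda_K+\kappa\sum_{z\in L_K}\theta(z)\log\frac{v+1/h(\bar z)}{1+v}.
\]
For $v\ge K$ the logarithm lies between $0$ and $\log(2/(Kh(\bar z)))$. Thus
$\sup_{v\ge K}|\Phi(v)|=\OO(1)$, again by Lemma \ref{renewal}.

Let $\cG$ be generated by $U_K$, its degrees and rotors, and $(\gamma_z)_{z\in L_K}$. Put
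$\bar D=\max(-W,\min(D,W))$, so that $|D-\bar D|\le S(n)^2/W$ on $(-\infty,n]$. Define
\[
\Sigma^\pm(v)=\sum_{z\in L_K}h(\bar z)\big(\bar D_z(v_z^\pm)-\E[\bar D_z(v_z^\pm)\mid\cG]\big).
\]
The $v_z^\pm$ are $\cG$-measurable. So $\Sigma^\pm(v)$ differs from $\sum_zh(\bar z)D_z(v_z^\pm)$ by at most
\[
\sum_{z\in L_K}h(\bar z)\Big(\Psi(\gamma_z)+\frac{S_z(n)^2+\E[S_z(n)^2\mid\gamma_z]}W\Big).
\]
This does not depend on $v$, and is $\OO(\log b)$ by Lemmas \ref{cuts} and \ref{mean}. Given $\cG$, the terms
of $\Sigma^\pm(v)$ are independent and centered, and each lies in an interval of length $2Wh(\bar z)$.
We have $h(\bar z)\le1/K=1/(\lambda W^2)$, so Hoeffding's inequality gives
\[
\P\Big[|\Sigma^\pm(v)|^2>2\sum_{z\in L_K}h(\bar z)\ \Big|\ \cG\Big]\le2e^{-\lambda}.
\]
Finally, $\sum_zh(\bar z)=\OO(1)$ and $\gamma$ is $\cG$-measurable. Let $Z$ be the sum of the error terms.
\end{proof}

\begin{proof}[Proof of the upper bound in Theorem \ref{main}(b)]
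By Lemma \ref{apriori}, \eqref{hyp} holds with $B=\log n$. Apply Proposition \ref{key} with $\lambda=3\log n$
to the $O(n)$ points $\varphi(N)\in[K,n]$. Outside an event of probability $O(n^{-2})$ we get
\[
S(n)\le S(K)+C\log\log n+Z,
\]
and the right side is $\OO(\log\log n)$. On the exceptional event we use $S(n)=\OO(\log n)$ and
Cauchy-Schwarz. Hence \eqref{hyp} holds with $B=\log\log n$.

Apply the proposition again, with $n=n_k=\exp(e^k)$, $B=k$ and $\lambda=3e^k$. Now $Z=\OO(\log k)$, and
$K\le n_{k-1}$ for large $k$. By Markov's inequality and Borel-Cantelli, almost surely for all large $k$,
\[
|D(\varphi(N))|\le\frac\gamma{2H}k+\sqrt k\qquad\text{whenever }\varphi(N)\in[n_{k-1},n_k].
\]
For these $N$ we have $\log\log N=k+O(1)$ and $D(\varphi(N))=E_N-\gamma N-\kappa\gamma\log N+O(1)$. So the
absolute value of the sequence in Theorem \ref{main}(b) has upper limit at most $\gamma/(2H)$.
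\end{proof}

\begin{remark}
Taking $B=\lambda=\log\log n$ in Proposition \ref{key}, and treating the exceptional event in the same way,
gives $E_n-\gamma n-\kappa\gamma\log n=\OO(\log\log\log n)$. Thus the sequence in Theorem \ref{main}(b)
tends to $0$ in every $L^p$.
\end{remark}

\subsection{Lower bound for the fluctuations}

Fix $\varepsilon\in(0,1/10)$. Let $M\to\infty$ through the integers, and put
$n_1=\lceil\exp(M^{1+7\varepsilon})\rceil$, $U=U_M$ and $U^\circ=U\setminus\partial U$. All children of a vertex
in $U^\circ$ belong to $U$, and $\partial U$ is the set of leaves of the finite tree $U$. We first prove a
quantitative Kronecker theorem for the voltages, by the classical method of positive trigonometric kernels.

Call $u:U\cup\{s\}\to\R$ \emph{harmonic modulo one} if $u(s)\in\Z$ and
\begin{equation}\label{modone}
(\d_x+1)u(x)-\sum_{j=0}^{\d_x}u(x^{(j)})\in\Z\qquad\text{for all }x\in U^\circ.
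\end{equation}
The voltage $h$ is an example.

\begin{lemma}\label{kronecker}
With probability tending to one, $o\in U^\circ$, $|U|\le M^{1+\varepsilon}$, and for every $u$ that is
harmonic modulo one there is an integer $n\in[n_1,2n_1)$ with
\[
\dist(nh(x)+u(x),\Z)\le\frac1{10|U|}\qquad\text{for all }x\in U.
\]
\end{lemma}

\begin{proof}
Let $\cE$ be the event that $o\in U^\circ$, $|U|\le M^{1+\varepsilon}$, and that $\gamma_x\ge M^{-\varepsilon}$
and $f(\gamma_x)\le\exp(M^\varepsilon)$ for all $x\in U$. Then $\P[\cE]\to1$, by the first bound of
Lemma \ref{cuts} applied to high powers of $1/\gamma$ and of $\log^+f(\gamma)$. On $\cE$, every $x\in U$ has
$|x|\le M^\varepsilon\log M$.

Let $\cF$ consist of $o$ and the vertices of $U$ that are not first children. Then $k:=|\cF|=|\partial U|$.
Solve \eqref{modone} for $u(x^{(1)})$, generation by generation. This gives $u(x)\in\ell_x(u|_\cF)+\Z$, where
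$\ell_x$ is a linear form with integer coefficients that depends only on the shape of $U$. On $\cE$ the
absolute values of its coefficients sum to at most $(3|U|)^{|x|}\le\exp(M^{2\varepsilon})$. For $u=h$ the
added integer also depends only on the shape.

Put $\alpha=h|_\cF$ and $q=\lceil\exp(M^{4\varepsilon})\rceil$, so that $(2q+1)^k\le\exp(2M^{1+5\varepsilon})$.
Call a point of $[0,1]^k$ \emph{resonant} if its scalar product with some nonzero vector in
$\{-q,\dots,q\}^k$ is within $\exp(-M^{1+6\varepsilon})$ of an integer. The resonant points have Lebesgue
measure at most $2\exp(2M^{1+5\varepsilon}-M^{1+6\varepsilon})$.

Fix one of the at most $4^{M^{1+\varepsilon}}$ possible shapes, and condition only on the degrees of its
non-leaves being as prescribed. The $\gamma_x$ at its $k$ leaves are then i.i.d.\ with density $f$. They are
recovered from $\alpha$ by $\gamma_x=1-h(x)/h(\bar x)$, where $h(x)$ and $h(\bar x)$ are the affine functions of
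$\alpha$ found above. In the region where $0<h(x)\le h(\bar x)$ and $h(\bar x)>1/M$ for all leaves, the
partial derivatives of this map are at most $2M\exp(M^{2\varepsilon})$. Its Jacobian determinant is thus at most
$\exp(M^{1+4\varepsilon})$ in absolute value. On $\cE$ the product of the densities $f(\gamma_x)$ is at most
$\exp(M^{1+2\varepsilon})$. Summing over shapes,
\[
\P[\cE,\ \alpha\text{ is resonant}]\le\exp\big(CM^{1+5\varepsilon}-M^{1+6\varepsilon}\big)\to0.
\]

Suppose that $\cE$ holds and $\alpha$ is not resonant. The function $T(y)=\prod_{x\in\cF}\cos^{2q}(\pi y_x)$,
with $\pi=3.14\ldots$, has frequencies in $\{-q,\dots,q\}^k$. Its Fourier coefficients are nonnegative and sum to
$1$, and the constant one is at least $(2q+1)^{-k}$. Summing geometric series,
\[
\frac1{n_1}\sum_{n=n_1}^{2n_1-1}T(n\alpha+u|_\cF)\ge(2q+1)^{-k}-\frac{\exp(M^{1+6\varepsilon})}{n_1}
\ge\frac12\exp(-2M^{1+5\varepsilon}).
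\]
If some coordinate of $y$ is farther than $\exp(-M^{3\varepsilon})$ from $\Z$, then
$T(y)\le\exp(-q\exp(-2M^{3\varepsilon}))$, which is smaller than this. Hence for some $n$ all coordinates of
$n\alpha+u|_\cF$ are within $\exp(-M^{3\varepsilon})$ of $\Z$. Since $nh+u$ is harmonic modulo one, applying
the forms $\ell_x$ finishes the proof.
\end{proof}

\begin{proof}[Proof of the lower bound in Theorem \ref{main}(b)]
We treat the two endpoints together; upper signs refer to the upper endpoint. We construct an integer solution
of \eqref{rotor} on $U$ in which all final rotors are extreme, and compare it with the true process.

\emph{Step 1: an allowance for each subtree.} Apply Proposition \ref{key} with $4n_1$ in place of $n$, with
$B=\log\log(4n_1)$ and $\lambda=(\log M)^2$. Then $K\le M$ for large $M$. The positive integer
$\hat Z=\lceil(\log\lambda)/(2H)+Z\rceil$ is $\OO(\log\log M)$, and
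\begin{equation}\label{allowance}
\P\big[|D(v)|>\hat Z\mid\gamma\big]\le4e^{-(\log M)^2}\qquad\text{for }v\in[M,4n_1].
\end{equation}
By Lemma \ref{cuts}, with probability tending to one, $\hat Z_x\le M$ for all $x\in U$. We work on this event
and on the event of Lemma \ref{kronecker}.

\emph{Step 2: the integer solution.} Put $\sigma(o)=0$, and $\sigma(y)=g(y)-\frac12\pm\frac12$ for
$y\in U\setminus\{o\}$. With a large constant $C_0$, set
\[
\tilde\delta_x=\kappa\gamma_x\log\big(n_1h(\bar x)\big)\mp(\hat Z_x+C_0)\qquad\text{for }x\in\partial U,
\]
and extend $\tilde\delta$ to $U^\circ$ by \eqref{onestep}. For an integer $n$, start from $\tilde R_s=n$ and define
successively on $U$
\[
\tilde N_x=\tilde R_{\bar x}+\sigma(x),\qquad\tilde E_x=\gamma_x\tilde N_x+\tilde\delta_x,\qquad
\tilde R_x=\tilde N_x-\tilde E_x .
\]
Then $\tilde R=nh+u$, where $u$ does not depend on $n$, and the recursions give $|u|\le M^C$. By
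Lemma \ref{linear}, $\tilde E_x=\sum_{\bar y=x}\tilde E_y$ on $U^\circ$. Since $\sigma$ is integer valued, $u$ is
harmonic modulo one.

Let $n$ be the smallest integer provided by Lemma \ref{kronecker}, and let $R_x^*$ be the integer nearest to
$\tilde R_x$. Put $N_x^*=R_{\bar x}^*+\sigma(x)$ and $E_x^*=N_x^*-R_x^*$. For $x\in U^\circ$, the integer
$E_x^*-\sum_{\bar y=x}E_y^*$ has absolute value less than $1$, so it is zero. Also $R_x^*\ge1$ on $U^\circ$.
For $x\in\partial U$ we have $N_x^*=nh(\bar x)+O(M^C)$ and $h(\bar x)>1/M$. Therefore
$\varphi(N_x^*)\in[M,4n_1]$, and
\begin{equation}\label{boundary}
E_x^*=\gamma_x\varphi(N_x^*)\mp(\hat Z_x+C_0)+O(1).
\end{equation}
For large $M$ the implied constant does not depend on $C_0$, and we take $C_0$ larger than it.

\emph{Step 3: the allowances are respected.} The integer $n$ depends on the subtrees $\T_x$,
$x\in\partial U$, but only through the numbers $\gamma_x$ and $\hat Z_x$. Condition on $U$, the rotors in
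$U^\circ$ and $(\gamma_x)_{x\in\partial U}$. Fix $x\in\partial U$, and condition also on the other subtrees and
their rotors. Then $\T_x$ has law $\P[\,\cdot\mid\gamma=\gamma_x]$. There are at most $M$ possible values of
$N_x^*$, one for each value of $\hat Z_x$. Apply \eqref{allowance} to each of them and sum over $x$. Except with
probability $4M^{2+\varepsilon}e^{-(\log M)^2}\to0$, we obtain $|D_x(\varphi(N_x^*))|\le\hat Z_x$ for all
$x\in\partial U$. By \eqref{boundary}, this implies
\begin{equation}\label{compare}
\pm\big(E_x(N_x^*)-E_x^*\big)\ge0
\end{equation}
for all $x\in\partial U$.

\emph{Step 4: comparison.} Suppose that \eqref{compare} holds at the children $y$ of $x\in U^\circ$. For the upper
sign, $N_y^*=R_x^*+g(y)$. By \eqref{explosion}, return number $R_x^*+1$ from $\T_x$ is made by particle number
\[
R_x^*+1+\sum_yE_y(N_y^*)\ge R_x^*+1+E_x^*>N_x^*.
\]
So at most $R_x^*$ of the first $N_x^*$ particles return. For the lower sign, $N_y^*=R_x^*-1+g(y)$, and return
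number $R_x^*$ is made by particle number $R_x^*+\sum_yE_y(N_y^*)\le N_x^*$. So at least $R_x^*$ of them return.
In both cases \eqref{compare} holds at $x$. By induction it holds at $o$, where $N_o^*=n$.

\emph{Step 5: evaluation.} On $\partial U$ we have $0\le\log(Mh(\bar x))\le\log(1+\cc_x)$. Lemma \ref{linear} for
the top $U^\circ$, together with Lemmas \ref{cuts} and \ref{renewal}, gives
\begin{align*}
E_o^*-\gamma n&=\sum_{y\in U\setminus\{o\}}\theta(y)\sigma(y)+\sum_{x\in\partial U}h(\bar x)\tilde\delta_x+O(1)\\
&=A_M\pm\tfrac12\Theta_M+\kappa\gamma\log(n_1/M)+\OO(\log\log M)\\
&=\kappa\gamma\log n\pm\frac\gamma{2H}\log M+\OO(\log\log M).
\end{align*}
Hence, with probability tending to one, some $n\in[n_1,2n_1)$ satisfies
\[
\pm(E_n-\gamma n-\kappa\gamma\log n)\ge\Big(\frac\gamma{2H}-\varepsilon\Big)\log M.
\]
Almost surely this happens for infinitely many $M$. Here $\log\log n=(1+7\varepsilon)\log M+o(1)$. Letting
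$\varepsilon\to0$ along a sequence and using the upper bound, we find that the sequence in
Theorem \ref{main}(b) has upper limit $\gamma/(2H)$ and lower limit $-\gamma/(2H)$. Its increments tend to zero,
so every point in between is a limit point.
\end{proof}

\end{document}
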